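\documentclass{ws-procs975x65}
\usepackage{amsmath,amssymb}

\begin{document}

\title{CAUSALITY AND INTERACTING MULTI-METRIC FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When fields propagate along several Lorentzian metrics, causality can be defined by the union of their future cones, with data given on a surface that is spacelike for all of them. We determine when this description survives interactions. It survives every small change of the Lagrangian if and only if the cones overlap two by two. For constant metrics in four dimensions, the evolution is global for every positive quartic potential and any number of field components if and only if the closed cones share a nonzero vector. When they do not, we construct a positive definite quartic polynomial for which arbitrarily small smooth data blow up in finite time. Such a theory has no ghost and no closed timelike curve, and it can be linearly stable and strictly subluminal. Superluminal fields satisfy both conditions automatically.
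\end{abstract}

\bodymatter

\section{Introduction}

Superluminal propagation is often taken as a reason to discard a field theory\cite{Adams}. Bruneton\cite{Bruneton} objected that a theory with several metrics has no preferred chronology, and defined the future of a point as the union of the futures given by all of them (see also Refs.~\cite{BMV,Geroch,Hierarchy}). He concluded that such a theory is causal if it has an initial value formulation and no closed extended-timelike curve, and that interactions do not endanger this conclusion.

We show that the effect of interactions depends on how the cones are placed, and we find the exact conditions. We consider fields $\psi_i$ with values in $\mathbb R^{m_i}$, $i=1,\dots,N$, and the Lagrangian
\begin{equation}\label{L}
L_0=-\tfrac12\sum_i h_i^{\mu\nu}\,\partial_\mu\psi_i\cdot\partial_\nu\psi_i-V(\psi),
\end{equation}
whose field equations, for constant metrics, are
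\begin{equation}\label{eom}
\Box_i\psi_i\equiv h_i^{\mu\nu}\partial_\mu\partial_\nu\psi_i=\partial V/\partial\psi_i .
\end{equation}
Spacetime is four-dimensional, and each metric $\mathbf h_i$ has signature $(-+++)$ and closed future cone $\mathcal C_i$. We write $h_i(\xi)=h_i^{\mu\nu}\xi_\mu\xi_\nu$ for covectors and $\langle\cdot,\cdot\rangle_i$ for the scalar product of vectors.

\section{Causality and overlapping cones in field theories}

Three conditions may be imposed on the cones at a point:
\begin{itemize}
\item[(S)] some covector is positive on every $\mathcal C_i\setminus\{0\}$, so that there is a common spacelike hyperplane;
\item[(P)] the interiors of any two of the cones meet;
\item[(C)] all the closed cones share a nonzero vector.
\end{itemize}

\noindent\textbf{Observation 1}: Without (S) there is no extended chronology, even in the tangent space. Indeed, $0$ then lies in the convex hull of the normalized future causal vectors. Finitely many future causal vectors therefore add up to zero, and they form a closed polygon.

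We thus assume (S), and call the covector $dt$. After rescaling the fields,
\begin{equation}\label{h}
h_i(-\lambda,k)=|k|_i^2-(\lambda-b_i\cdot k)^2 ,
\end{equation}
where $|\cdot|_i$ is a Euclidean norm on spatial covectors. The section of $\mathcal C_i$ by $t=1$ is the ellipsoid of velocities
\[
\Omega_i=\{v:\ |(v-b_i)\cdot k|\le |k|_i\ \text{ for all }k\}.
\]

\noindent\textbf{Observation 2}: Condition (P) holds if and only if, for every $k\ne0$, there is a real $\mu$ with $h_i(-\mu,k)>0$ for all $i$. The same is true for any compact family of metrics obeying (S).

Indeed, $h_i(-\mu,k)>0$ means that $\mu$ lies in the open interval $k\cdot\operatorname{int}\Omega_i$. Two open convex sets meet if and only if all their projections on lines meet. The intervals meet two by two if and only if the largest left endpoint is below the smallest right endpoint.

Call $V$ \textit{admissible} if it is a polynomial of degree four with $V\ge0$, $V(0)=0$ and positive definite quartic part. Mass terms are allowed. Our result is the following.

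\medskip
\noindent\textbf{Main point}: \textit{Assume} (S).

(a) \textit{If} (P) \textit{holds, every smooth Lagrangian $L(x,\psi,\partial\psi)$ whose principal symbol is close enough to that of $L_0$ has a local initial value formulation. Its solutions are locally unique across every hypersurface that is spacelike in the extended sense (defined in Sec.~3). If} (P) \textit{fails, arbitrarily small constant kinetic mixings make the Cauchy problem ill posed.}

(b) \textit{Let the metrics be constant on $\mathbb R^4$. If} (C) \textit{holds, then for all $m_i$ and all admissible $V$, every smooth compactly supported set of data for (\ref{eom}) has a global smooth solution. If} (C) \textit{fails, there are $m_i$ and a homogeneous admissible $V$ for which some smooth compactly supported data blow up in finite time. These data can be taken arbitrarily small in any given $C^\ell$ norm.}
\medskip

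Three comments are in order. First, suppose that every field is luminal or superluminal, in the sense that every $\mathcal C_i$ contains the cone of one metric $\mathbf g$. Then (P) and (C) hold, so (S) is the only condition on the cones. Subluminal fields satisfy (S) automatically, but can violate the other two.

Second, (P) does not imply (C). Let the $\Omega_i$ be three balls of radius $c$, centered at the vertices of an equilateral triangle of side $a$ around the origin. For $\sqrt3\,c<a<2c$, (P) holds and (C) fails. For $c\le1/3$, all speeds are below $1$. This theory has a diagonal hyperbolic system of equations and a global time function, and we shall see that it is linearly stable. Yet a positive quartic potential can end its evolution in finite time.

Third, a common \textit{timelike} vector is a known sufficient condition. Together with (S), it is Christodoulou's regular hyperbolicity\cite{Christodoulou}, and Wong\cite{Wong} argued heuristically that a failure of regular hyperbolicity signals ill-posedness. Babichev, Charmousis, Esposito-Far\`ese and Leh\'ebel\cite{BCEL} proposed the same two conditions as necessary and sufficient for stability. Their argument for necessity is the unboundedness of the Hamiltonian, worked out for two cones (see also Ref.~\cite{STV}). For two disjoint cones, complex frequencies\cite{Drummond} and vacuum decay\cite{Babichev} are known. The example above shows that, from three metrics on, a common timelike vector is needed neither for well-posedness nor for linear stability. Part (b), our principal result, shows that the criterion is restored at the nonlinear level, with ``timelike'' replaced by ``causal''.

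\section{Interactions and the initial value formulation}

We prove (a). The principal symbol of $L$ is the real symmetric matrix
\[
P(\xi)=-\xi_\mu\xi_\nu\,\frac{\partial^2L}{\partial(\partial_\mu\psi)\,\partial(\partial_\nu\psi)},\qquad
P(-\lambda,k)=-A\lambda^2+2\lambda B(k)+C(k).
\]
Call $P$ \textit{definite} if $A>0$ and if, for each $k\ne0$, there is a real $\mu$ with $P(-\mu,k)>0$. For fixed $k$, this is the condition known from Duffin's overdamped systems\cite{Duffin}. It is an open condition on $P$. By Observation 2, the symbol $\operatorname{diag}(h_i)$ of $L_0$ is definite exactly when (P) holds.

The notion is covariant. Apply Observation 2 to the forms $h_a(\xi)=a\cdot P(\xi)a$, with $a$ a unit vector in field space. Then $P$ is definite if and only if all the $h_a$ are Lorentzian, $dt$ is timelike for all of them, and their cones obey (P). Call a hypersurface \textit{spacelike in the extended sense} if its conormal $\tau$ satisfies $P(\tau)<0$. For $L_0$ this is the notion of Ref.~\cite{Bruneton}. By continuity in $a$, one of $\pm\tau$ is then positive on all the cones of the $h_a$. So $P$ is also definite with $\tau$ in place of $dt$.

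Suppose that $P$ is definite. Introduce $\pi=\partial_t\psi$, $d=\nabla\psi$, and an auxiliary spatial vector $q$ for each component. We use a curl term to give the constraint modes a chosen speed $\kappa$ (compare Ref.~\cite{Gundlach}):
\begin{align*}
\partial_t\psi&=\pi, & A\,\partial_t\pi&=-2B^j\partial_j\pi+C^{jl}\partial_jd_l+\text{(terms without derivatives)},\\
\partial_tq&=-\kappa\operatorname{curl}d, & \partial_td&=\nabla\pi+\kappa\operatorname{curl}q .
\end{align*}
The pair $(d-\nabla\psi,q)$ solves Maxwell's equations, so it vanishes if it does initially. The system is then equivalent to the field equations.

For $|k|=1$, split $d$ and $q$ into parts parallel and orthogonal to $k$. The block of the symbol acting on $(\pi,d_\parallel)$ and its symmetrizer are
\[
J=\begin{pmatrix}-2A^{-1}B&A^{-1}C\\1&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}A&\mu A\\ \mu A&\mu^2A+P(-\mu,k)\end{pmatrix}.
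\]
Indeed $\Sigma>0$, and
\[
\Sigma J=\begin{pmatrix}\mu A-2B&C\\C&\mu C\end{pmatrix}
\]
is symmetric. The allowed values of $\mu$ form an open interval, so a partition of unity gives a choice that is smooth in all variables.

The block acting on $(d_\perp,q_\perp)$ is Hermitian with eigenvalues $\pm\kappa$, and its coupling to $J$ is triangular. If $\kappa$ exceeds the spectral radius of $J$, the two spectra are disjoint and a smooth change of basis removes the coupling. The variables $\psi$ and $q_\parallel$ decouple, with zero symbol. The whole system thus has a smooth positive symmetrizer.

A quasilinear first order system with such a symmetrizer has a unique local solution for $H^s$ data, $s>5/2$, and a linear one obeys an $L^2$ energy inequality\cite{Metivier}. After cutting off coefficients and data away from a point, this gives local existence.

Suppose now that two smooth solutions agree on one side of a hypersurface that is spacelike in the extended sense for the first. Their difference solves a linear system with the principal symbol of the first. Choose coordinates in which this difference is supported in $t\ge|\vec x|^2$ near the point considered. The energy inequality shows that it vanishes near that point.

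For constant coefficients and a mass matrix $\mathfrak m\ge0$, replace $C$ by $C+\mathfrak m$. Then $\Sigma$ gives a positive conserved quantity for each Fourier mode $k\neq0$. This is the linear stability announced above.

Conversely, let the interiors of $\Omega_1$ and $\Omega_2$ be disjoint. After separating them by a plane, we see that
\[
\varphi(k)=(b_1-b_2)\cdot k+|k|_1+|k|_2
\]
is nonpositive for some unit $k$. Since $\varphi(k)+\varphi(-k)>0$, it vanishes somewhere on the sphere. Fix such a $k$, and put $\lambda_*=b_1\cdot k+|k|_1=b_2\cdot k-|k|_2$.

Couple one component of each field by the term $-\epsilon\,T^{\mu\nu}\partial_\mu\psi_1\partial_\nu\psi_2$, where $T$ is symmetric and $T(-\lambda_*,k)\ne0$. With $\lambda=\lambda_*+\delta$, the dispersion relation is
\[
-\delta^2(2|k|_1+\delta)(2|k|_2-\delta)=\epsilon^2\,T(-\lambda,k)^2 .
\]
For small $\epsilon\ne0$, two roots lie near $\delta=0$. They cannot be real, since the left side would be nonpositive and the right side positive. By homogeneity, plane waves grow at a rate proportional to their wave number. This is Hadamard ill-posedness, and (a) is proved.

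\section{Global evolution and its breakdown}

Assume first (C), and take $v\in\bigcap\Omega_i$. With $\pi_i=(\partial_t+b_i\cdot\nabla)\psi_i$, conservation of energy and momentum shows that
\[
\int\Big[\sum_i\Big(\tfrac12|\pi_i|^2+\tfrac12|\nabla\psi_i|_i^2+\pi_i\cdot\big((v-b_i)\cdot\nabla\big)\psi_i\Big)+V(\psi)\Big]d^3x
\]
is constant. Each term of the sum is nonnegative. It may be degenerate, so we use only the resulting bound on $\int V$.

Let the solution exist for $0\le t<T<\infty$. Its support stays in a fixed ball, and all norms below are taken over that ball. The bound on $\int V$ gives $\psi\in L^4_{t,x}$, hence $V''(\psi)\in L^2_{t,x}$.

Each first derivative $w=\partial_\alpha\psi$ obeys $\Box_iw_i=(V''(\psi)w)_i$. A linear change of variables preserving $t$ turns $\Box_i$ into the usual wave operator. Strichartz's estimate\cite{Strichartz} therefore gives, on $[t_0,T']$ with $T'<T$,
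\[
\|w\|_{L^4_{t,x}}\le \mathrm{const}\,\Big(\|(w,\partial_tw)(t_0)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|V''(\psi)\|_{L^2_{t,x}}\|w\|_{L^4_{t,x}}\Big).
\]
For $t_0$ close to $T$ the last term is absorbed, so $\partial\psi\in L^4_{t,x}$ up to time $T$. Sobolev's inequality in four dimensions gives $\psi\in L^8_{t,x}$, and so $V''(\psi)w\in L^2_{t,x}$. The linear energy inequality then bounds $\psi(t)$ in $H^2\subset L^\infty$. A bounded solution of a semilinear wave system can be continued, which proves the first half of (b).

Assume from now on that (C) fails. We follow the order of construction introduced by Tao\cite{Tao}: first the quadratic densities of the field, then the field, and finally the potential. Tao's theorem concerns one metric and smooth potentials growing faster than $|\psi|^6$. The recent examples of scalar defocusing blow-up\cite{Recent} are energy-supercritical too. Here the potential must be a polynomial of degree four, for which one metric always gives global existence\cite{Jorgens}.

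Relabel the metrics so that $\Omega_1,\dots,\Omega_r$ have no common point, while any $r-1$ of them have one. The fields with $i>r$ are set to zero and given the decoupled potentials $|\psi_i|^4$. Separating $\Omega_1\times\dots\times\Omega_r$ from the diagonal gives covectors $k_i$ with
\[
\sum_ik_i=0,\qquad \sum_i\min_{v\in\Omega_i}k_i\cdot v>0 .
\]
They span a space of dimension $n-1\le r-1$. We let the fields depend only on $t$ and on $n-1$ coordinates whose differentials span this space. This replaces the $\Omega_i$ by their projections on $\mathbb R^{n-1}$, which still meet $r-1$ at a time but not all together. Helly's theorem forces $r\le n$. Hence $n=r\in\{2,3,4\}$, and we work in $\mathbb R^n$.

\medskip
\noindent\textbf{Step 1}: \textit{Every $n\times n$ matrix $S^\alpha{}_\beta$ equals $\sum_ih_i^{\alpha\gamma}E_{i\gamma\beta}$ for some positive definite symmetric matrices $E_i$.}

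It suffices to find semidefinite $E_i$: apply that statement to $S-\sum_ih_i\mathbf 1$, and add $\mathbf 1$ to each $E_i$. The matrices obtained from semidefinite $E_i$ form a convex cone. If this cone is not the whole space, there is a matrix $\Lambda\ne0$ with $\operatorname{tr}(\Lambda S)\le0$ on it. Taking a single $E_i$ of rank one gives
\[
\langle Y,\Lambda Y\rangle_i\le0\qquad\text{for all $Y$ and all $i$}.
\]
Thus $\langle e^{\sigma\Lambda}Y,e^{\sigma\Lambda}Y\rangle_i$ is nonincreasing in $\sigma$, and $e^{\sigma\Lambda}$ preserves each $\mathcal C_i$ for $\sigma\ge0$.

If some orbit $e^{\sigma\Lambda}Y$, $\sigma\ge0$, were unbounded, its direction would have a limit point that is causal for all the metrics. By (S), this vector or its opposite would lie in all the cones, which is excluded. So the semigroup is bounded. The averages $T^{-1}\int_0^Te^{\sigma\Lambda}d\sigma$ then have a limit point $R$ as $T\to\infty$. It satisfies $\Lambda R=0$ and $R\,\mathcal C_i\subset\mathcal C_i$.

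The length $\|Y\|_i=(-\langle Y,Y\rangle_i)^{1/2}$ is concave on $\mathcal C_i$, so $\|RY\|_i\ge\|Y\|_i$ there. It follows that $R$ kills no nonzero $Y\in\mathcal C_i$. Otherwise, for a timelike $Y'\in\mathcal C_i$, we would have
\[
\|RY'\|_i=\|R(Y'+\sigma Y)\|_i\ge\|Y'+\sigma Y\|_i\to\infty\qquad(\sigma\to\infty).
\]
Any $r-1$ of the cones therefore share a nonzero vector of $\ker\Lambda$. The section $t=1$ of $\ker\Lambda$ has dimension at most $r-2$. By Helly's theorem all $r$ cones share a nonzero vector, a contradiction.

\medskip
\noindent\textbf{Step 2}: \textit{The densities.}

Let $\rho$ be the Euclidean norm of $x\in\mathbb R^n$, time included, and let $\omega=x/\rho$. By Step 1, the linear map $(E_i)\mapsto\sum h_iE_i$ has a linear right inverse, and its kernel contains a tuple of positive definite matrices. Apply the right inverse to $\omega\otimes\omega-\mathbf1$ and add a large multiple of that tuple. We obtain matrices $E_i^0(\omega)$, polynomial in $\omega$ and positive definite on the sphere, with
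\[
\sum_ih_iE_i^0=\omega\otimes\omega-\mathbf1 .
\]
For a constant $K$, we seek fields such that
\begin{equation}\label{dens}
|\psi_i|^2=M\equiv\rho^{-2},\qquad
\partial_\alpha\psi_i\cdot\partial_\beta\psi_i=E_{i\alpha\beta}\equiv K\rho^{-4}E^0_{i\alpha\beta}+\tfrac16\partial_\alpha\partial_\beta M .
\end{equation}
The last term is modeled on the usual conformal improvement of the stress tensor.

Put $S=\sum h_iE_i$ and $U=\sum\Box_iM$. Then $\operatorname{tr}S=-K(n-1)\rho^{-4}+U/6$. For any fields obeying (\ref{dens}),
\begin{equation}\label{F}
F\equiv\tfrac14\sum_i\psi_i\cdot\Box_i\psi_i=\tfrac18U-\tfrac14\operatorname{tr}S=\frac{K(n-1)}{4\rho^4}+\frac U{12}.
\end{equation}
Moreover,
\[
\partial_\alpha\big[\rho^{-4}(\delta^\alpha_\beta-\omega^\alpha\omega_\beta)\big]=-(n-1)\rho^{-5}\omega_\beta=\tfrac14(n-1)\,\partial_\beta\rho^{-4},
\]
whence
\begin{equation}\label{cons}
\sum_i\Box_i\psi_i\cdot\partial_\beta\psi_i=\partial_\alpha S^\alpha{}_\beta-\tfrac12\partial_\beta\operatorname{tr}S=\partial_\beta F .
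\end{equation}
For large $K$ we have $F>0$. Equations (\ref{F}) and (\ref{cons}) are Euler's identity and the chain rule that a quartic form with $V(\psi)=F$ must satisfy.

\medskip
\noindent\textbf{Step 3}: \textit{The fields.}

Put $s=\log\rho$, $\zeta=(\cos s,\sin s)$ and
\[
z=(\omega,\zeta)\in Z=S^{n-1}\times S^1\subset\mathbb R^{n+2}.
\]
Let $g_Z=d\omega^2+ds^2$, and let $\mathcal A_D$ be the space of restrictions to $Z$ of polynomials of degree at most $D$. Since $dx=\rho(\omega\,ds+d\omega)$ and $ds=\zeta_1d\zeta_2-\zeta_2d\zeta_1$, the tensors
\[
e_i=\rho^2E_{i\alpha\beta}\,dx^\alpha dx^\beta-ds^2
\]
are defined on $Z$ and have polynomial coefficients. We fix $K$ so large that $F>0$ and every $e_i$ is positive definite.

If $|f_i|^2=1$ and $df_i\cdot df_i=e_i$, then $\psi_i=\rho^{-1}f_i(z)$ satisfies (\ref{dens}). We need a polynomial solution of these equations, and derive it from Nash's smooth one by a sum-of-squares argument.

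\textit{Let $e$ be a positive definite polynomial tensor on $Z$. For all large $D$, there is a map $f$ whose components form a basis of $\mathcal A_D$, such that $|f|^2=1$ and $df\cdot df=e$.}

To a symmetric polynomial kernel $Q(z,z')=\sum Q_{ab}\,\phi_a(z)\phi_b(z')$ associate the pair
\[
\Gamma(Q)=\Big(\sum Q_{ab}\,\phi_a\phi_b,\ \sum Q_{ab}\,d\phi_a\,d\phi_b\Big).
\]
The map $\Gamma$ is linear. It suffices to find a positive definite $Q\in\mathcal A_D\otimes\mathcal A_D$ with $\Gamma(Q)=(1,e)$, and to diagonalize it.

Take for the $\phi_a$ an orthonormal basis adapted to the spaces $H_{lj}$ of products of a spherical harmonic of degree $l$ with $\cos js$ or $\sin js$. Thus $\mathcal A_D=\bigoplus_{l+j\le D}H_{lj}$. Let $\Pi_{lj}$ be the kernel of the projector on $H_{lj}$. For the measure of total mass one, invariance under $O(n)\times O(2)$ gives
\[
\Gamma(\Pi_{lj})=\dim H_{lj}\cdot\Big(1,\ \frac{l(l+n-2)}{n-1}\,d\omega^2+j^2ds^2\Big).
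\]
Choose $\epsilon>0$ with $e-\epsilon g_Z>0$, and put $\Gamma_0=(\frac12,\epsilon g_Z)$. For a fixed large $l$, the pairs $\Gamma(\Pi_{00})$, $\Gamma(\Pi_{l0})$ and $\Gamma(\Pi_{0l})$ form a basis of the invariant pairs, in which $\Gamma_0$ has strictly positive coordinates. Hence
\begin{itemize}
\item[$(*)$] every invariant pair close to $\Gamma_0$ comes from a nonnegative kernel in $\mathcal A_l\otimes\mathcal A_l$.
\end{itemize}

By Nash's theorem\cite{Nash}, $(Z,e-\epsilon g_Z)$ has a smooth isometric embedding in some $\mathbb R^p$. Replace each of its components $\chi$ by $\nu^{-1}(\cos\nu\chi,\sin\nu\chi)$, with $\nu^2=2p$. The new map is still isometric, and has squared norm $\frac12$. Approximating it by polynomials gives a nonnegative polynomial kernel $Q_1$ for which the polynomial pair
\[
(M',e')=(1,e)-\Gamma_0-\Gamma(Q_1)
\]
is as small as we wish in any given $C^\ell$ norm.

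Compose $e'$ with the orthogonal projection on $T_zZ$, which is polynomial in $z$. This turns $e'$ into a polynomial matrix $e'_z$. The kernel
\[
Q_2(z,z')=\tfrac12\big(M'(z)+M'(z')\big)-\tfrac14\,(e'_z+e'_{z'})(z-z',z-z')
\]
satisfies $\Gamma(Q_2)=(M',e')$ and is small in $C^\ell(Z\times Z)$.

Expand $Q_2=\sum c_{ab}\,\phi_a\otimes\phi_b$, a finite sum. Put $Q_3=\sum_{a,b}|c_{ab}|\,\Pi_{(a)}$, where $\Pi_{(a)}$ is the $\Pi_{lj}$ whose range contains $\phi_a$. Then $Q_2+Q_3\ge0$, because $\Pi_{(a)}\ge\phi_a\otimes\phi_a$ and
\[
\phi_a\otimes\phi_a+\phi_b\otimes\phi_b\pm(\phi_a\otimes\phi_b+\phi_b\otimes\phi_a)\ge0 .
\]
The pair $\Gamma(Q_3)$ is invariant. Integration by parts bounds $|c_{ab}|$ by $\|Q_2\|_{C^\ell}$ times the power $-\ell$ of the degree, for even $\ell$. The number of basis functions and the pairs $\Gamma(\Pi_{lj})$ grow only polynomially with the degree. For a fixed $\ell$ depending on $n$ alone, we thus have $|\Gamma(Q_3)|\le\mathrm{const}\,\|Q_2\|_{C^\ell}$, whatever the degree of $Q_2$.

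Choose $Q_1$ so that $\Gamma(Q_3)$ is small enough for $(*)$. Take any $D$ exceeding all the degrees used so far, and let $Q_4$ be a small positive multiple of $\sum_{l+j\le D}\Pi_{lj}$. By $(*)$ there is a nonnegative $Q_5$ with $\Gamma(Q_5)=\Gamma_0-\Gamma(Q_3)-\Gamma(Q_4)$. The kernel $Q_1+(Q_2+Q_3)+Q_4+Q_5$ is positive definite on $\mathcal A_D$, and its pair is $(1,e)$, as required.

We apply this to $e_1,\dots,e_r$ with a common $D\ge6$, and set $f=(f_1,\dots,f_r):Z\to\mathbb R^m$. The operators $\rho\partial_\alpha$ map $\mathcal A_D$ into $\mathcal A_{D+1}$. So $\Box_i\psi_i=\rho^{-3}G_i(z)$, where $G=(G_i)$ has components in $\mathcal A_{D+2}$. With $F=\rho^{-4}F_0(z)$, equations (\ref{F}) and (\ref{cons}) become
\begin{equation}\label{comp}
4F_0=G\cdot f>0,\qquad dF_0=G\cdot df\qquad\text{on }Z .
\end{equation}

\medskip
\noindent\textbf{Step 4}: \textit{There is a positive definite quartic form $V$ on $\mathbb R^m$ with $\nabla V(f(z))=G(z)$.}

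For each multi-index $\alpha\in\mathbb N^{n+2}$ with $|\alpha|\le D$, choose a linear form $y_\alpha$ on $\mathbb R^m$ such that $y_\alpha(f(z))=z^\alpha$ on $Z$. The hyperplane $H=\{y_0=1\}$ contains $f(Z)$. On $H$, we denote by $z=(\omega,\zeta)$ the forms $y_\varepsilon$ with $|\varepsilon|=1$.

Call two polynomials on $H$ \textit{equivalent} if they have the same value and the same differential at each point of $f(Z)$. Let $\mathcal J_d$ be the space of polynomials equivalent to one of degree at most $d$. We claim that
\begin{equation}\label{deg}
z^\alpha\in\mathcal J_d\qquad\text{if }d\in\{3,4\}\text{ and }|\alpha|\le(d-2)D+4 .
\end{equation}
This is an elementary relative of known facts on the square of the ideal of a Veronese variety\cite{Wahl}, and we prove it directly.

For $\beta\le\alpha$ with $|\beta|\le D$, put $N_\beta=z^{\alpha-\beta}(y_\beta-z^\beta)$. Each $y_\beta-z^\beta$ vanishes on $f(Z)$. So, if $\alpha=\beta_1+\dots+\beta_d$ with all $|\beta_j|\le D$, the product $y_{\beta_1}\cdots y_{\beta_d}$ is equivalent to $z^\alpha+\sum_jN_{\beta_j}$. Such a splitting exists, and it suffices to show that every $N_\beta$ lies in $\mathcal J_d$.

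Fix $\varepsilon$ with $|\varepsilon|=1$, and put $\Delta_\beta=N_{\beta+\varepsilon}-N_\beta$. Compare two splittings that start with $(\beta+\varepsilon,\gamma)$ and $(\beta,\gamma+\varepsilon)$ and agree otherwise. This gives $\Delta_\beta-\Delta_\gamma\in\mathcal J_d$ whenever
\[
\beta+\gamma+\varepsilon\le\alpha,\qquad|\beta|,|\gamma|<D,\qquad|\alpha|-|\beta|-|\gamma|-1\le(d-2)D .
\]
Now $\Delta_0=0$. Taking $\gamma=0$ shows that $\Delta_\beta\in\mathcal J_d$ if $|\beta|\ge3$ or $|\alpha|\le(d-2)D$. In the remaining case, $|\beta|\le2$ and $|\alpha|>6$. We can then choose $|\gamma|=3$, for which $\Delta_\gamma\in\mathcal J_d$ is already known. Since $N_0=0$, induction on $|\beta|$ gives $N_\beta\in\mathcal J_d$, which proves (\ref{deg}).

Extend $f$ and $G$ to polynomials on $\mathbb R^{n+2}$ of degrees at most $D$ and $D+2$, and extend $F_0$ as $\frac14G\cdot f$. By (\ref{comp}), the form $\theta=dF_0-G\cdot df$ vanishes on $TZ$. Along $Z$ it therefore equals $c_1\,d|\omega|^2+c_2\,d|\zeta|^2$, where $c_1=\frac12\theta(\omega\cdot\partial_\omega)$ and $c_2=\frac12\theta(\zeta\cdot\partial_\zeta)$ have degree at most $2D+2$. For $u\in H$ and $z=z(u)$, define
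\[
W(u)=F_0(z)+G(z)\cdot\big(u-f(z)\big)-c_1(z)\big(|\omega|^2-1\big)-c_2(z)\big(|\zeta|^2-1\big).
\]
On $f(Z)$ we have $W=F_0$ and $dW=G\cdot du$.

The polynomial $W$ is the sum of $G(z)\cdot u$ and a polynomial in $z$ of degree at most $2D+4$. Apply (\ref{deg}) with $d=3$ to $G$, and with $d=4$ to the second part. This shows that $W$ is equivalent to a polynomial $W_4$ of degree at most four.

Let $V_0(u)=y_0^4\,W_4(u/y_0)$, a quartic form on $\mathbb R^m$. At $f(z)$, its differential agrees with $G$ along $H$. It also agrees with $G$ on the transverse vector $f(z)$, since $dV_0(f)=4F_0=G\cdot f$. Hence $\nabla V_0(f)=G$ and $V_0(f)=F_0>0$.

It remains to obtain positivity away from $f(Z)$. Let $q_1,q_2,\dots$ be a basis of the quadratic forms that vanish on $f(Z)$. Their span contains the squares of all linear forms vanishing on $f(Z)$, as well as
\[
|u|^2-r\,y_0^2,\qquad y_0y_{\alpha+\varepsilon}-y_\alpha y_\varepsilon\ \ (|\alpha|<D),\qquad|\omega|^2-y_0^2,\qquad|\zeta|^2-y_0^2 .
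\]
A common zero $u\ne0$ of the $q_j$ thus has $y_0\ne0$, and we may rescale it so that $y_0=1$. Then $z=z(u)$ lies in $Z$, and $y_\alpha(u)=z^\alpha$ for $|\alpha|\le D$. Every linear form is a combination of the $y_\alpha$ plus a form vanishing on $f(Z)$. Hence $u=f(z)$.

The zero set of $\sum q_j^2$ is therefore $\mathbb R\,f(Z)$, on which $V_0$ is positive away from the origin. By compactness of the unit sphere,
\[
V=V_0+K'\sum_jq_j^2
\]
is positive definite for large $K'$. The added term has zero gradient on $f(Z)$, so Step 4 is proved.

\medskip
Since $\nabla V$ is homogeneous of degree three, $\psi=\rho^{-1}f(z)$ is an exact solution of (\ref{eom}) for $\rho>0$. It satisfies
\[
|\psi|=\sqrt r/\rho,\qquad|\partial^j\psi|\le\mathrm{const}_j\;\rho^{-1-j}.
\]
Take its data at $t=-T$ and multiply them by $\chi(\vec x/T)$. Here $\chi\in C^\infty_c(\mathbb R^3)$ equals one on a ball whose radius $c_0$ exceeds all the propagation speeds. The new data are $O(1/T)$ in every $C^\ell$ norm as $T\to\infty$. By finite speed of propagation, any smooth solution with these data equals $\psi$ in the cone $|\vec x|\le c_0|t|$, $-T\le t<0$. On the axis of this cone $|\psi|=\sqrt r/|t|$, so no smooth solution reaches $t=0$. This completes the proof of (b).

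The result has limits. Part (b) concerns constant metrics. The potential is adapted to the given cones, the number of components is large and has not been estimated, and we do not claim that the blow-up is stable. Gauge fields and dynamical gravity are not covered, and on a curved spacetime closed extended-timelike curves must still be excluded separately. Within these limits, the danger from interactions is fixed by the intersections of the cones: pairwise overlap decides the local question, and a common causal vector decides the global one.

\end{document}
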